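\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{On the gaps between the ranks of a tropical matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical rank of a matrix is at most its Kapranov rank, which is at most its Barvinok rank. We determine how far apart these numbers can be in tropical rank three, the first case in which all three can differ. If the shorter side of the matrix is $m$, then the Kapranov rank is at most $8\sqrt m$ and the Barvinok rank is $O(\sqrt m\log^8 m)$. The first bound is optimal up to a constant factor and the second up to the logarithmic factor. For matrices with few distinct entries we find the optimal exponent of the Barvinok rank in every tropical rank $k$. It equals $1-1/(k-1)$.
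\end{abstract}

\maketitle

\section{Introduction}

Over a field, the rank of a matrix can be computed from its minors, from the linear spaces containing its columns, or from its decompositions into matrices of rank one. Over the semiring $(\RR,\min,+)$ these recipes give three different numbers.

Fix an infinite field $\FF$, for instance $\mathbb C$. Let $K$ be the field of power series in $t$ with coefficients in $\FF$ and well-ordered sets of real exponents. We write $\deg$ for the lowest exponent, with $\deg 0=\infty$. A real matrix has \emph{rank one} if its entries have the form $u_i+v_j$.

\begin{defn}
Let $M\in\RR^{d\times n}$.
\begin{itemize}
\item Its \emph{tropical rank} is the largest size of a square submatrix in which exactly one permutation has minimum sum.
\item Its \emph{Kapranov rank} is the least rank of a matrix $F$ over $K$ with $\deg F=M$.
\item Its \emph{Barvinok rank} is the least number of rank one matrices whose entrywise minimum is $M$.
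\end{itemize}
\end{defn}

The main theorem of Develin, Santos and Sturmfels \cite[Theorem 1.4]{DSS} says that
\[
\text{tropical rank}\,(M)\ \le\ \text{Kapranov rank}\,(M)\ \le\ \text{Barvinok rank}\,(M),
\]
and that each inequality is sometimes strict. They also showed that the first two ranks agree when the tropical rank is at most two. In tropical rank three, Kim and Roush \cite{KR} found $n\times n$ matrices of Kapranov rank about $\sqrt n/2$. We prove that this is the worst possible order of growth, and that passing to the Barvinok rank changes it by at most a logarithmic factor. Throughout, $m=\min(d,n)\ge2$.

\begin{thm}\label{thm:main}
Every real $d\times n$ matrix $M$ of tropical rank at most three satisfies
\[
\text{Kapranov rank}\,(M)\le 8\sqrt m
\qquad\text{and}\qquad
\text{Barvinok rank}\,(M)=O(\sqrt m\,\log^8 m).
\]
Hence, among $n\times n$ matrices of tropical rank three, the largest Kapranov rank is $\Theta(\sqrt n)$ and the largest Barvinok rank is $n^{1/2+o(1)}$.
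\end{thm}

In higher rank we obtain the optimal exponent under a restriction on the entries.

\begin{thm}\label{thm:few}
Fix $k\ge2$. A $d\times n$ matrix of tropical rank at most $k$ with at most $w$ distinct entries has Barvinok rank, and hence Kapranov rank,
\[
O_k\bigl(w^{k+1}\,m^{1-1/(k-1)}\log m\bigr).
\]
There are $n\times n$ zero-one matrices of tropical rank at most $k$ and Barvinok rank $\Omega_k(n^{1-1/(k-1)})$.
\end{thm}

Thus the exponent is exactly $1-1/(k-1)$ for zero-one matrices, and more generally for matrices with $m^{o(1)}$ distinct entries. For $k\ge4$ and unrestricted real entries we do not determine it.

Theorem \ref{thm:main} combines Propositions \ref{prop:kap}, \ref{prop:bar} and \ref{prop:KR}. Theorem \ref{thm:few} combines Propositions \ref{prop:few} and \ref{prop:PG}.

In Section 2 we introduce pivots and select $O(\sqrt d)$ columns whose maximum bounds all but $O(\sqrt d)$ entries of any other column. Section 3 is a substitute for Gaussian elimination: in tropical rank three, the entries lying below a pivot lift to a matrix of rank two. Section 4 assembles these lifts and corrects the remaining entries by interpolation. Section 5 treats the Barvinok rank, where no subtraction is available and the exceptional entries have to be avoided instead. Section 6 deals with matrices having few distinct entries, and Section 7 gives the lower bounds. The last section discusses earlier work and what remains open.

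\section{Pivots}

All three ranks are unchanged by transposition and by adding a matrix of rank one. The tropical rank is also unchanged by appending a tropical linear combination of rows or of columns \cite{DSS}.

Positions $(i_1,j_1),\dots,(i_r,j_r)$ form a \emph{strict matching} of a matrix $X$ if
\[
\sum_a X_{i_aj_a}<\sum_a X_{i_aj_{\pi(a)}}\qquad\text{for every permutation }\pi\ne\mathrm{id}.
\]
This forces the rows $i_a$ to be distinct, and likewise the columns $j_a$. The tropical rank is the largest size of a strict matching.

A \emph{majorant} of $X$ is a rank one matrix $T\ge X$. It \emph{covers} the positions where $T=X$. The Barvinok rank is the number of majorants needed to cover all positions. A majorant of a submatrix extends to a majorant of $X$ by giving large values to the missing $u_i$ and $v_j$. A \emph{rectangle} is the product of a set of rows and a set of columns.

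The \emph{pivot matrix} of $X$ at $(p,q)$ is the rank one matrix $T_{ij}=X_{iq}+X_{pj}-X_{pq}$. Row $p$ and column $q$ of $X-T$ are zero.

\begin{lem}\label{lem:pivot}
Let $T$ be the pivot matrix of $X$ at $(p,q)$. Suppose that $\min(X,T)$ has a strict matching of size $r$ at whose positions $X\ne T$. Then $X>T$ at no more than one of these positions, and $X$ has a strict matching of size $r+1$. It is obtained by adding $(p,q)$ if there is no such position, and by replacing that position $(i,j)$ with $(i,q),(p,j)$ if there is one.
\end{lem}

\begin{proof}
We may assume $T=0$. The given matching cannot contain two positive entries of $X$, since exchanging their columns would not increase its sum in $\min(X,0)$.

Border its $r\times r$ submatrix with row $p$ and column $q$. Each permutation of the bordered matrix arises from a permutation $\pi$ of the smaller one, either by adding $(p,q)$ or by replacing one position $(i,j)$ with $(i,q),(p,j)$. Its sum is the sum of $X$ along $\pi$ with at most one term omitted. This is at least the sum of $\min(X,0)$ along $\pi$. When $\pi$ is the given matching, equality holds for exactly one choice, the one in the statement.
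\end{proof}

\begin{lem}\label{lem:four}
Let row $p$ and column $q$ of $V$ be zero. If $V_{ij'}$, $V_{i'j'}$ and $V_{i'j}$ all exceed $\max(V_{ij},0)$, then $(i,j),(i',q),(p,j')$ is a strict matching of $V$.
\end{lem}

\begin{proof}
Its sum is $V_{ij}$. The other five sums are $V_{ij'}$, $V_{i'j'}$, $V_{i'j}$, $V_{ij}+V_{i'j'}$ and $V_{ij'}+V_{i'j}$.
\end{proof}

The next lemma supplies the pivot columns and needs no assumption on the rank. If rows are read as voters and columns as candidates, it is, up to constants, the theorem on approximately stable committees of Jiang, Munagala and Wang \cite{JMW}. We include a short proof along the fixed point lines of \cite{SNL}.

\begin{lem}\label{lem:columns}
Every $M\in\RR^{d\times n}$ has a non-empty set $Q$ of at most $2\sqrt d$ columns with the following property. If $u_i=\max_{q\in Q}M_{iq}$, then each column $j$ satisfies $M_{ij}>u_i$ for at most $4\sqrt d-1$ rows $i$.
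\end{lem}

\begin{proof}
For $d\le16$, take one column containing a largest entry of the first row. Let $d>16$ and $s=2\sqrt d$. List the entries of each row in decreasing order, breaking ties arbitrarily. For $\tau\in[0,n]^d$ put $x_{ij}(\tau)=\min(1,\max(0,\tau_i-r+1))$, where $M_{ij}$ is the $r$-th entry in the list of row $i$.

Let $\lambda$ be a probability distribution on the columns. Assign to $(\tau,\lambda)$ the set of pairs $(\tau',\lambda')$ such that $\sum_j\lambda_jx_{ij}(\tau')=s/d$ for all $i$, and $\lambda'$ is supported on the columns maximizing $\sum_ix_{ij}(\tau)$. This correspondence has a closed graph and non-empty convex values, so it has a fixed point by Kakutani's theorem. At the fixed point the largest column sum of $x$ is $\sum_{i,j}\lambda_jx_{ij}=s$.

Let $\theta_i$ be the smallest entry $M_{ij}$ of row $i$ with $x_{ij}>0$. Since $M_{ij}>\theta_i$ implies $x_{ij}=1$, each column exceeds $\theta_i$ in at most $s$ rows. Moreover, a column drawn from $\lambda$ has $M_{ij}\ge\theta_i$ with probability at least $s/d$. Hence some $\lceil\sqrt d\,\rceil$ columns reach $\theta_i$ in all but at most $d/e^2$ rows. If any rows are left, add the columns that induction provides for them. The result has at most $\sqrt d+1+2\sqrt d/e\le2\sqrt d$ columns, and it is exceeded by any one column in at most $2\sqrt d+4\sqrt d/e\le4\sqrt d-1$ rows.
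\end{proof}

\section{Elimination in rank three}

Over a field, one step of Gaussian elimination lowers the rank by one. The goal of this section is the following tropical version.

\begin{prop}\label{prop:elim}
Let $M$ have tropical rank at most three, a zero row and a zero column. Then there is a matrix of rank at most two with non-zero entries
\[
F_{ij}=t^{-a_i-b_j}(z_i-z'_j),\qquad a_i,b_j\in\RR,\quad z_i,z'_j\in K,
\]
such that $S=\deg F$ satisfies
\begin{equation}\label{eq:S}
S_{ij}=M_{ij}\ \text{ if }M_{ij}<0,\qquad
S_{ij}=0\ \text{ if }M_{ij}>0,\qquad
S_{ij}\ge0\ \text{ if }M_{ij}=0 .
\end{equation}
\end{prop}

We first need a completion lemma in rank one.

\begin{lem}\label{lem:rankone}
Let $W$ be a real matrix and $E$ a set of positions. Suppose that $W_{ij}\le\min(x_i,y_j)$ for some real vectors $x,y$, with equality outside $E$. If $E$ contains no strict matching of $W$ of size two, then some majorant of $W$ covers $E$.
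\end{lem}

\begin{proof}
Call a cyclic sequence of positions $(i_a,j_a)\in E$, $a\in\mathbb Z/r$, in distinct rows and columns, \emph{bad} if
\[
\sum_ac_a>\sum_ae_a,\qquad\text{where } e_a=W_{i_aj_a},\quad c_a=W_{i_{a+1}j_a}.
\]
The conditions on the majorant are difference constraints on $u_i$ and $-v_j$. By the negative cycle criterion they are solvable unless a bad sequence exists. Take a shortest bad sequence. By hypothesis $r\ge3$.

Call $(i_a,j_b)$ a \emph{chord} if $b\ne a,a-1$. No chord lies in $E$. Otherwise we could form two shorter sequences, one from the positions numbered $a,\dots,b$ and one from the chord followed by the positions numbered $b+1,\dots,a-1$. The differences $\sum c-\sum e$ of the two add up to that of the original, so one of them would be bad.

Write $x_a,y_a$ for $x_{i_a},y_{j_a}$. The chord $(i_a,j_b)$ thus has entry $\min(x_a,y_b)$. Applying the hypothesis to consecutive positions gives
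\begin{equation}\label{eq:adj}
c_a+\min(x_a,y_{a+1})\le e_a+e_{a+1}.
\end{equation}
If $x_a\le y_{a+1}$ for all $a$, then \eqref{eq:adj} and $e_a\le x_a$ give $c_a\le e_{a+1}$ for all $a$. If $x_a>y_{a+1}$ for all $a$, we get $c_a\le e_a$ in the same way. Neither can happen in a bad sequence. So for some $a$ we have both $x_{a-1}>y_a$ and $x_a\le y_{a+1}$. Using $c_{a-1}\le x_a$, $c_a\le y_a$ and \eqref{eq:adj}, we obtain
\begin{align*}
c_{a-1}+c_a-e_a&\le x_a+c_a-e_a\le e_{a+1}\le x_{a+1},\\
c_{a-1}+c_a-e_a&\le c_{a-1}+y_a-e_a\le e_{a-1}\le y_{a-1}.
\end{align*}
Hence $c_{a-1}+c_a-e_a$ is at most the entry of the chord $(i_{a+1},j_{a-1})$. Deleting the $a$-th position leaves a shorter bad sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elim}]
Put $N=\min(M,0)$ and $E=\{(i,j):M_{ij}\ne0\}$. Lemma \ref{lem:pivot} gives:
\begin{equation}\label{eq:star}
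E\text{ contains no strict matching of $N$ of size three.}
\end{equation}
If $N=0$, take all entries of $F$ equal to $1$. Otherwise let $N_{pq}<0$ be a smallest entry of $N$, and let $A$ be the pivot matrix of $N$ at $(p,q)$. We claim that
\begin{equation}\label{eq:obs}
N_{ij}>A_{ij}\quad\Longrightarrow\quad (i,q),\,(p,j)\in E .
\end{equation}
Indeed, $A_{ij}<0$ means $N_{iq}+N_{pj}<N_{pq}$. Both summands are at least $N_{pq}$, so both are negative.

\smallskip\noindent\emph{Step 1: a second rank one matrix.}
Let $W=\min(N,A)$. Let $E'$ consist of all positions with $N>A$ and of the positions in $E$ with $N<A$. By Lemma \ref{lem:pivot} and \eqref{eq:obs}, a strict matching of $W$ of size two in $E'$ would contradict \eqref{eq:star}. Also $W\le\min(0,A)$, with equality outside $E'$. Subtracting constants from the columns brings $\min(0,A)$ to the form $\min(x_i,y_j)$. So Lemma \ref{lem:rankone} yields a rank one matrix $B\ge W$ with $B=W$ on $E'$.

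\smallskip\noindent\emph{Step 2: the entries above $A$.}
Let $V=N-A$. For $\theta\ge0$, let $\Gamma_\theta$ be the bipartite graph on the rows and columns whose edges are the positions with $V_{ij}>\theta$. We claim that every position of $E$ whose row and column lie in the same component of $\Gamma_\theta$ is an edge.

If the row and column are joined by a path $i,j',i',j$ of length three, this follows from Lemma \ref{lem:four}, \eqref{eq:obs} and \eqref{eq:star}. For the general case write $-A_{ij}=\alpha_i+\beta_j$. Every edge has $\alpha_i+\beta_j\ge V_{ij}>\theta$. Let $i^*$ be a row of the component with largest $\alpha$. Then $-A_{i^*j}>\theta$ for every column $j$ of the component. So $(i^*,j)$ is either an edge or has $N_{i^*j}<0$, in which case it lies in $E$. Applying the case of length three repeatedly along a path shows that $i^*$ is adjacent to all columns of the component. Symmetrically, some column $j^*$ is adjacent to all its rows. The path $i,j^*,i^*,j$ now proves the claim.

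For distinct vertices $v,v'$, let $\delta(v,v')$ be the least $\theta\ge0$ for which they lie in different components of $\Gamma_\theta$. Then $\delta(i,j)\ge V_{ij}$ everywhere, and the claim gives $\delta(i,j)=\max(V_{ij},0)$ on $E$.

Let $\Theta$ consist of $0$ and the values of $\delta$. For each $\theta\in\Theta$, label the components of $\Gamma_\theta$ by distinct non-zero elements of $\FF$, and let $c_\theta(v)$ be the label of the component of $v$. The series $\xi_v=\sum_{\theta\in\Theta}c_\theta(v)t^\theta$ have degree zero, and $\deg(\xi_v-\xi_{v'})=\delta(v,v')$.

\smallskip\noindent\emph{Step 3: the lift.}
Put
\[
F_{ij}=t^{A_{ij}}\xi_i-t^{B_{ij}}\xi_j .
\]
Since $A$ and $B$ have rank one, $F$ has the form in the statement. Its degree is $S_{ij}=\min(A_{ij},B_{ij})$ if $A_{ij}\neq B_{ij}$, and $S_{ij}=A_{ij}+\delta(i,j)$ otherwise.

At a position of $E$ there are three cases. If $N<A$, then $B=N$. If $N=A$, then $B\ge A$ and $\delta=0$. If $N>A$, then $B=A$ and $\delta=N-A$. Each case gives $S=N$.

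At a position outside $E$ we have $N=0$. If $A<0$, then $B=A$ and $S\ge A+V=0$. If $A\ge0$, then $B\ge W=0$ and again $S\ge0$. This proves \eqref{eq:S}.
\end{proof}

\section{The Kapranov rank}

\begin{prop}\label{prop:kap}
A $d\times n$ matrix of tropical rank at most three has Kapranov rank at most $8\sqrt d$.
\end{prop}

\begin{proof}
Add constants to the columns so that the first row of $M$ is zero. Take $Q$ and $u$ from Lemma \ref{lem:columns}, and choose $q(i)\in Q$ with $u_i=M_{i,q(i)}$. For each $q\in Q$ the matrix $(M_{ij}-M_{iq})$ has a zero row and a zero column. Let $F^q$ be the matrix given for it by Proposition \ref{prop:elim}, and put
\[
G_{ij}=t^{u_i}F^{q(i)}_{ij}.
\]
Then $G$ has rank at most $2|Q|\le4\sqrt d$. By \eqref{eq:S}, $\deg G_{ij}=M_{ij}$ if $M_{ij}<u_i$, and $\deg G_{ij}\ge u_i$ otherwise.

It remains to correct the entries with $M_{ij}\ge u_i$. Choose distinct $c_1,\dots,c_d\in\FF$ and let $I_j=\{i:M_{ij}>u_i\}$. Lagrange interpolation gives a polynomial $P_j\in K[z]$ of degree less than $|I_j|$ with
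\[
P_j(c_i)=t^{-u_i}\bigl(t^{M_{ij}}-G_{ij}\bigr)\qquad\text{for } i\in I_j .
\]
The prescribed values have non-negative degree in $t$ and the nodes lie in $\FF$, so the coefficients of $P_j$ have non-negative degree in $t$. Define
\[
H_{ij}=t^{u_i}\Bigl(P_j(c_i)+\gamma_j\prod_{l\in I_j}(c_i-c_l)\Bigr),\qquad\gamma_j\in\FF .
\]
Each row $i$ with $M_{ij}=u_i$ has $\deg(G_{ij}+H_{ij})=u_i$ for all but one value of $\gamma_j$. Choose $\gamma_j$ to avoid these values.

Now $\deg(G+H)=M$. For $M_{ij}<u_i$ this holds because $\deg H_{ij}\ge u_i$, and in the other two cases it holds by construction. Up to the row factors $t^{u_i}$, the columns of $H$ are evaluations of polynomials of degree at most $4\sqrt d-1$. Hence $H$ has rank at most $4\sqrt d$.
\end{proof}

\section{The Barvinok rank}

We use the same set $Q$. The entries with $M_{ij}\ge u_i$ are few, and random sampling covers them. The entries below a pivot take more work, because a majorant of the matrix $S$ in \eqref{eq:S} need not dominate the positive entries of $M$. In this section $d\geq 2$ and $L=\lfloor\log_2d\rfloor+1$.

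\begin{lem}\label{lem:sparse}
Let $X$ have $d$ rows and tropical rank at most $k$, let $s\ge1$ be an integer, and put $U(j,\theta)=\{i:X_{ij}>\theta\}$. There are $O(ksL)$ sets of rows such that, whenever $|U(j,\theta)|\le s$ and $i\notin U(j,\theta)$, one of them contains $i$ and is disjoint from $U(j,\theta)$.
\end{lem}

\begin{proof}
Suppose that the sets $U(j,\theta)$ shatter rows $i_0,\dots,i_k$. Then there are $j_a,\theta_a$ with $X_{i_aj_a}\le\theta_a<X_{i_bj_a}$ for all $b\ne a$. This is a strict matching of size $k+1$, which is impossible. By the Sauer--Shelah lemma there are therefore at most $(d+1)^k$ different sets $U(j,\theta)$.

A random set containing each row independently with probability $1/(s+1)$ works for a given pair $(i,U)$ with probability at least $1/(e(s+1))$. Now take a union bound over the at most $(d+1)^{k+1}$ pairs.
\end{proof}

A \emph{list condition} on positions $(i,j)$ is a condition of the form $\varphi(j)\in X_i$ or $\varphi(i)\in X_j$, where $\varphi$ is any function and each list $X_i$ or $X_j$ has at most $L$ elements.

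\begin{lem}\label{lem:lists}
Given at most five list conditions, the set of positions satisfying none of them is a union of $O(L^7)$ rectangles.
\end{lem}

\begin{proof}
In a condition $\varphi(j)\in X_i$, identify all values of $\varphi$ that occur in no list. In a condition $\varphi(i)\in X_j$, delete from the lists all elements that are not values of $\varphi$. Each condition now involves at most $dL+1$ values. A position is described by one value and one list per condition, so there are $2^{O(L^2)}$ descriptions.

For a condition $\varphi(j)\in X_i$, put each value into a random set $Z$ with probability $1/(L+1)$. Keep the columns with $\varphi(j)\in Z$ and the rows with $X_i\cap Z=\emptyset$. Treat the other conditions independently and analogously, and intersect the resulting rectangles. No position of the intersection satisfies a condition. A position satisfying none of them lies in the intersection with probability at least $(e(L+1))^{-5}$, and this event depends only on its description. By the union bound, $O(L^5\cdot L^2)$ trials suffice.
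\end{proof}

We also use the heavy path decomposition of a tree \cite{ST}. Let $\delta$ be a symmetric function, with values in $\RR\cup\{\infty\}$, on pairs of distinct elements of the set of rows and columns. Assume that
\begin{equation}\label{eq:ultra}
\delta(v,v'')\ge\min(\delta(v,v'),\delta(v',v'')).
\end{equation}
Then the rows and columns are the leaves of a rooted tree whose internal nodes have \emph{depths}, increasing away from the root, such that $\delta(v,v')$ is the depth of the last common ancestor of $v$ and $v'$.

Call an internal node \emph{occupied} if some row lies below it. Join every occupied node that has an occupied child to one such child with the most rows below it. This partitions the occupied nodes into paths. The \emph{level} of a path is the number of other paths met on the way to it from the root. The number of rows below is at least halved on entering a new path, so all levels are less than $L$.

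If the route from the root to a leaf $v$ meets a path of level $\nu$, denote this path by $H_\nu(v)$. Let $h_\nu(v)$ be the depth of the last node of $H_\nu(v)$ on the route, and let $g_\nu(v)$ be the next node of the route. The \emph{level} of a position $(i,j)$ is the level of the path containing the last common ancestor of $i$ and $j$. A position of level $\nu$ satisfies
\begin{equation}\label{eq:heavy}
H_\nu(i)=H_\nu(j),\qquad g_\nu(i)\ne g_\nu(j),\qquad\delta(i,j)=\min(h_\nu(i),h_\nu(j)).
\end{equation}
For $\mu<\nu$ it satisfies $g_\mu(i)=g_\mu(j)$ and $h_\mu(i)=h_\mu(j)\le\delta(i,j)$.

\begin{prop}\label{prop:negative}
Let $M$ have $d$ rows, tropical rank at most three, a zero row $p$ and a zero column $q$. Then the negative entries of $M$ are covered by $O(L^8)$ majorants.
\end{prop}

\begin{proof}
Proposition \ref{prop:elim} gives $S_{ij}=\delta(i,j)-a_i-b_j$, where $\delta$ is the degree of the difference of two of the series $z_i,z'_j$. It satisfies \eqref{eq:ultra}.

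Fix $\nu<L$. Consider only rows and columns whose routes meet a path of level $\nu$, and write $\rho_i=h_\nu(i)$ and $\sigma_j=h_\nu(j)$. Call a position a \emph{target} if it has level $\nu$ and satisfies $M_{ij}<0$ and $\delta(i,j)=\rho_i$. We shall cover the targets by $O(L^7)$ majorants. The case $\delta(i,j)=\sigma_j$ is symmetric, so this proves the proposition.

The rank one matrix
\[
T_{ij}=\rho_i-a_i-b_j
\]
agrees with $M$ at every target. So it suffices to place the targets in $O(L^7)$ rectangles on which $M\le T$.

\smallskip\noindent\emph{Step 1: three list conditions.}
Consider the conditions
\begin{itemize}
\item[(C1)] $g_\nu(i)=g_\nu(j)$;
\item[(C2)] $a_i+b_j=h_\mu(i)$ for some $\mu\le\nu$;
\item[(C3)] $a_i+b_j=h_\mu(j)$ for some $\mu<\nu$.
\end{itemize}
A target has $a_i+b_j>\delta(i,j)=\rho_i$, so it satisfies none of them.

Call a position an \emph{obstacle} if it satisfies none of (C1)--(C3) and has $M_{ij}>T_{ij}$. Since (C1) fails, an obstacle has level at most $\nu$. Thus $\delta(i,j)\le\rho_i$ and $S_{ij}\le T_{ij}<M_{ij}$. By \eqref{eq:S} this forces $S_{ij}=0$, that is, $a_i+b_j=\delta(i,j)$. Since (C2) and (C3) fail, \eqref{eq:heavy} shows that the level is exactly $\nu$ and that $\delta(i,j)=\sigma_j<\rho_i$.

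Give row $i$ the \emph{key} $\kappa(i)=(H_\nu(i),a_i)$ and column $j$ the key $\kappa(j)=(H_\nu(j),\sigma_j-b_j)$. We have shown that every obstacle satisfies
\begin{equation}\label{eq:obstacle}
\kappa(i)=\kappa(j),\qquad M_{ij}>\rho_i-\sigma_j>0 .
\end{equation}
Lemma \ref{lem:lists}, applied to (C1)--(C3) and the condition $\kappa(i)=\kappa(j)$, now takes care of the targets with unequal keys.

\smallskip\noindent\emph{Step 2: targets with equal keys.}
Such a target has $\rho_i<a_i+b_j=\sigma_j$. Conversely, if $\kappa(i)=\kappa(j)$ and $\rho_i<\sigma_j$, then $S_{ij}=\rho_i-\sigma_j<0$, and hence
\begin{equation}\label{eq:chain}
M_{ij}=\rho_i-\sigma_j .
\end{equation}
Discard the rows and columns that contain no target with equal keys. Fix a key. Among the remaining rows and columns with this key, let $p'$ be a row with the smallest value $\rho$, and $q'$ a column with the largest value $\sigma$. All of these rows have $\rho_i<\sigma$, and all of these columns have $\sigma_j>\rho$.

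Let $T'$ be the pivot matrix of the whole matrix $M$ at $(p',q')$. For an obstacle $(i,j)$ with this key, \eqref{eq:chain} gives
\[
T'_{ij}=\rho_i-\sigma_j,\qquad T'_{iq}=\rho_i-\rho,\qquad T'_{pj}=\sigma-\sigma_j,\qquad T'_{pq}=\sigma-\rho .
\]
By \eqref{eq:obstacle} we have $\rho<\sigma_j<\rho_i<\sigma$. So $M-T'$ is positive at $(i,j)$ and negative at $(i,q)$, $(p,j)$ and $(p,q)$. Apply Proposition \ref{prop:elim} to $M-T'$ and call the resulting matrix $F'$. Its degrees at these four positions are $0$, $\rho-\rho_i$, $\sigma_j-\sigma$ and $\rho-\sigma$.

Since $F'$ has rank at most two and non-zero entries, there are $\xi_i,\eta_j\in K$ such that, at all positions,
\[
\frac{F'_{ij}F'_{pq}}{F'_{iq}F'_{pj}}=1-\xi_i\eta_j .
\]
Hence every obstacle with our key has $\deg(1-\xi_i\eta_j)=\rho_i-\sigma_j>0$.

Put $\zeta_i=\xi_i$, $\zeta_j=1/\eta_j$ and $\delta'(v,v')=\max(0,\deg(1-\zeta_v/\zeta_{v'}))$. If $\xi_i=0$ or $\eta_j=0$, define $\delta'$ to be zero on all pairs involving that row or column. The function $\delta'$ is symmetric and satisfies \eqref{eq:ultra}, because for each $\theta\ge0$ the series $\zeta$ with $\deg(1-\zeta)>\theta$ form a multiplicative group. Let $h'_\mu\ge0$ be the depths given by its heavy paths.

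Carry this out for every key. By \eqref{eq:heavy}, each remaining obstacle satisfies one of
\begin{itemize}
\item[(C4)] $\kappa(i)=\kappa(j)$ and $\rho_i-\sigma_j=h'_\mu(i)$ for some $\mu$;
\item[(C5)] $\kappa(i)=\kappa(j)$ and $\rho_i-\sigma_j=h'_\mu(j)$ for some $\mu$.
\end{itemize}
These are list conditions, with $\varphi(j)=(\kappa(j),\sigma_j)$ and $\varphi(i)=(\kappa(i),\rho_i)$ respectively. A target with equal keys satisfies neither, since it has $\rho_i-\sigma_j<0$. Lemma \ref{lem:lists}, applied to (C1)--(C5), gives the required rectangles.
\end{proof}

\begin{prop}\label{prop:bar}
A $d\times n$ matrix of tropical rank at most three has Barvinok rank $O(\sqrt d\,\log^8d)$.
\end{prop}

\begin{proof}
Make the first row zero and take $Q$ and $u$ from Lemma \ref{lem:columns}. A position with $M_{ij}<u_i$ is negative in one of the matrices $(M_{ij}-M_{iq})$, $q\in Q$. By Proposition \ref{prop:negative}, all such positions are covered by $O(\sqrt d\,L^8)$ majorants.

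Now let $X_{ij}=M_{ij}-u_i$. If $X_{ij}\ge0$, then at most $4\sqrt d$ entries of column $j$ of $X$ exceed $X_{ij}$. Lemma \ref{lem:sparse} gives $O(\sqrt d\,L)$ sets of rows, one of which, say $R$, contains $i$ and satisfies $X_{ij}=\max_{l\in R}X_{lj}$. The majorant $u_i+\max_{l\in R}X_{lj}$ of the rows in $R$ then covers $(i,j)$.
\end{proof}

\section{Matrices with few distinct entries}

When there are few distinct entries, the pivot step can be repeated in any rank.

\begin{prop}\label{prop:few}
Let $k\ge2$. A matrix with $d$ rows, tropical rank at most $k$ and at most $w$ distinct entries has Barvinok rank $O_k(w^{k+1}d^{1-1/(k-1)}\log 2d)$.
\end{prop}

\begin{proof}
Call a matrix \emph{flat} if all its columns have the same minimum. Let $f_k(d)$ be the least number such that, for every flat matrix $X$ as in the statement with at most $d$ rows and every real $\theta$, the set $\{X<\theta\}$ is a union of at most $f_k(d)$ rectangles.

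The columns of any matrix as in the statement split into at most $w$ flat matrices. If $c$ is an entry and $\theta$ is slightly larger, then the constant $c$ is a majorant on each rectangle of $\{X<\theta\}$, and these majorants cover the entries equal to $c$. So the Barvinok rank is at most $w^2f_k(d)$. It suffices to prove
\begin{equation}\label{eq:fk}
f_k(d)=O_k\bigl(w^{k-1}d^{1-1/(k-1)}\log2d\bigr).
\end{equation}

Let $X$ be flat with column minimum $c<\theta$. The tropical sum of its rows is the constant row $c$, so we may adjoin this as an auxiliary row $p$. The rows of $\min(X,\theta)$ are tropical combinations of row $p$ and rows of $X$. We may therefore assume $X\le\theta$.

Let $k=2$. Adjoin also the column $q$ of row minima, and consider the rows with a fixed minimum $c'<\theta$. Subtracting $c'$ from them and $c$ from row $p$ makes row $p$ and column $q$ zero. By Lemma \ref{lem:four}, the sets $\{j:X_{ij}=\theta\}$ of these rows are pairwise equal or disjoint. So the rows and columns can be given labels in $\{0,\dots,d\}$ such that $X_{ij}=\theta$ exactly when the labels agree. Comparing one binary digit at a time writes $\{X<\theta\}$, on these rows, as a union of $2\lceil\log_2(d+1)\rceil$ rectangles. There are at most $w$ values of $c'$, and \eqref{eq:fk} follows.

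Let $k\ge3$ and $s=\lceil d^{(k-2)/(k-1)}\rceil$. As long as some column equals $\theta$ in at least $s$ of the remaining rows, remove $s$ such rows as a \emph{block}. On the rows left at the end, Lemma \ref{lem:sparse} writes $\{X<\theta\}$ as a union of $O(ks\log2d)$ rectangles.

Consider a block $R$, removed because of column $q$. The pivot matrix at $(p,q)$ equals $\theta$ on the rows of $R$. By Lemma \ref{lem:pivot}, these rows contain no strict matching of size $k$ all of whose entries are less than $\theta$. Split the columns according to their minimum $c'$ on $R$, and ignore those with $c'=\theta$. This gives at most $w$ flat matrices with $s$ rows.

We claim that each of them has tropical rank at most $k-1$. A strict matching of size $k$ contains at most one entry $\theta$, since the columns of two such entries could be exchanged. If it contains one, at $(i,j)$, choose $i'\in R$ with $X_{i'j}=c'$. Then $X_{i'l}-c'\ge0\ge X_{il}-\theta$ for all columns $l$ of the flat matrix, with equality for $l=j$. Replacing $(i,j)$ by $(i',j)$ therefore keeps the matching strict. In either case we have a strict matching of size $k$ with all entries less than $\theta$, which was excluded.

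There are at most $d/s$ blocks, so
\[
f_k(d)\le O(ks\log2d)+\frac ds\,w\,f_{k-1}(s).
\]
Since $d\,s^{-1/(k-2)}\le d^{1-1/(k-1)}$, induction on $k$ gives \eqref{eq:fk}.
\end{proof}

Applying Propositions \ref{prop:kap}, \ref{prop:bar} and \ref{prop:few} to $M$ or to its transpose gives all the upper bounds in Theorems \ref{thm:main} and \ref{thm:few}.

\section{Matrices constructed from projective spaces}

The lower bound in Theorem \ref{thm:main} is due to Kim and Roush. We recall their argument to record the constant.

\begin{prop}[\cite{KR}]\label{prop:KR}
There are $n\times n$ matrices of tropical rank three and Kapranov rank at least $(\frac12-o(1))\sqrt n$.
\end{prop}

\begin{proof}
Take the incidence matrix of a projective plane of prime order $\ell$, which has size $n=\ell^2+\ell+1$. Replace its $n(\ell+1)$ ones by positive numbers. Whatever these numbers are, the tropical rank is three \cite[\S2]{KR}. Choose them linearly independent over $\mathbb Q$.

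In any matrix $F$ over $K$ with these degrees, the corresponding entries are algebraically independent over $\FF$, because distinct monomials in them have distinct degrees. The entries of a matrix of rank $r$ generate a field of transcendence degree at most $2nr$. Hence $r\ge(\ell+1)/2$. For other sizes $n$, take a prime $\ell=(1-o(1))\sqrt n$ and repeat rows and columns.
\end{proof}

\begin{cor}\label{cor:dim}
The polyhedral fan of $n\times n$ matrices of tropical rank at most three has dimension between $(1-o(1))n^{3/2}$ and $16n^{3/2}$.
\end{cor}

\begin{proof}
The positive entries in the last proof are free parameters. Conversely, by Proposition \ref{prop:kap} the fan lies in the tropical variety of complex matrices of rank at most $r=\lfloor8\sqrt n\rfloor$. That variety has dimension at most $2nr$ \cite[\S3]{DSS}.
\end{proof}

The lower bound in Theorem \ref{thm:few} is trivial for $k=2$. For $k\geq3$ it is a standard eigenvalue estimate.

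\begin{prop}\label{prop:PG}
For $k\ge3$ there are $n\times n$ zero-one matrices of tropical rank at most $k$ and Barvinok rank $\Omega_k(n^{1-1/(k-1)})$.
\end{prop}

\begin{proof}
Let $\ell$ be a power of two. Let $M$ be the incidence matrix of points and hyperplanes in the projective space of dimension $k-1$ over the field with $\ell$ elements. Its size is $n=(\ell^k-1)/(\ell-1)<2\ell^{k-1}$, and each row and column has $\Delta$ ones, where $\ell^{k-2}\le\Delta<n/2$. It is the cocircuit matrix of a matroid of rank $k$, so its tropical rank is $k$ \cite[Proposition 7.2]{DSS}.

In ordinary arithmetic, $MM^T$ is $\ell^{k-2}$ times the identity plus a constant matrix. Hence all singular values of $M$ other than $\Delta$ equal $\ell^{(k-2)/2}$. If $M$ vanishes on a rectangle $R\times C$, then
\[
0=\mathbf 1_R^TM\mathbf 1_C\ \ge\ \frac{\Delta|R||C|}{n}-\ell^{(k-2)/2}\sqrt{|R||C|},
\]
so $|R||C|\le n^2/\ell^{k-2}$. A majorant of $M$ is non-negative of rank one, so its zeros form such a rectangle. Since $M$ has at least $n^2/2$ zeros, its Barvinok rank is at least $\ell^{k-2}/2$. For other sizes, take the largest $\ell$ that fits and repeat rows and columns.
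\end{proof}

\section{Related work and open questions}

The formats in which the tropical and Kapranov ranks always agree were determined by Shitov \cite{Sh1}, completing work in \cite{DSS,CJR}. In particular, tropical rank three implies Kapranov rank three when $m\le6$. Theorem \ref{thm:main} describes what happens as $m$ grows.

The question whether the tropical rank bounds the Kapranov rank was posed in \cite[\S8]{DSS} and answered negatively in \cite{KR}. Shitov \cite{Sh2} later constructed $n\times n$ matrices of tropical rank $n^{1/2+o(1)}$ and Kapranov rank $n-o(n)$. He asked whether, for a fixed tropical rank $k$, the Barvinok rank can equal $m$ in every format. He noted that it cannot for $k\le2$ and that the case $k=3$ was open. Theorem \ref{thm:main} gives a negative answer for $k=3$, with the correct exponent. Zwick \cite{Zw} proved that a determinantal prevariety has larger dimension than the corresponding tropical variety whenever the two differ. Corollary \ref{cor:dim} gives the order of this dimension for the $4\times4$ minors.

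Several of our tools are borrowed. Lemma \ref{lem:pivot} is an elimination step close to the supertropical reductions in \cite{Sh2}. Proposition \ref{prop:elim} is in the spirit of the lifting theorem for tropical rank two \cite[Theorem 6.5]{DSS}. Lemma \ref{lem:columns} comes from social choice \cite{JMW,SNL}. Lemmas \ref{lem:sparse} and \ref{lem:lists} are variants of the usual random construction of cover-free families, and of Alon's argument in \cite{Al}.

We end with the questions that our methods do not settle.

\begin{enumerate}
\item Let $k\ge4$. Does every real matrix of tropical rank $k$ have Barvinok rank at most $m^{1-1/(k-1)+o(1)}$? We prove this only for $k\le3$ and for matrices with $m^{o(1)}$ distinct entries. By Proposition \ref{prop:PG}, no smaller exponent is possible.
\item What is the optimal exponent of the Kapranov rank for $k\ge4$? Proposition \ref{prop:PG} gives no lower bound for it.
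\item Which power of the logarithm is needed in Theorem \ref{thm:main}? In tropical rank two the Barvinok rank can already have order $\log m$ \cite[Proposition 2.2]{DSS}.
\end{enumerate}

\end{document}
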